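# The Strauss lemma for waves: restriction, Strichartz and eigenfunction estimates under an arbitrary compact symmetry group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact group $G$ act isometrically on $\mathbb R^n$ or on a closed manifold, with orbit space of dimension $m$. We prove that invariant functions, weighted by the orbit volume, satisfy the estimates of dimension $m$: the Stein–Tomas and Strichartz inequalities on $\mathbb R^n$, and Sogge's spectral cluster bounds on closed manifolds. There is no hypothesis on the singular orbits and no loss near them. As a consequence we find the exact unweighted Stein–Tomas range for every closed subgroup of $O(n)$.

## 1. Introduction

Strauss's lemma [Str] says that radial functions satisfy $|x|^{(n-1)/2}|f(x)|\le C\|f\|_{H^1(\mathbb R^n)}$. This is a one-dimensional Sobolev inequality, weighted by the square root of the orbit volume. It suggests a general principle:

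> A $G$-invariant function, multiplied by the appropriate power of $\operatorname{vol}(Gx)$, obeys the estimates of dimension $\dim M/G$.

The obstacle is that $M/G$ is singular, with iterated cones and edges. We prove the principle for Sobolev inequalities and, more importantly, for the oscillatory estimates that govern waves.

### Previous results

*Sobolev estimates.* General groups were studied by Hebey–Vaugon [HV] and Skrzypczak [Sk]. Skrzypczak–Tintarev [ST] proved Caffarelli–Kohn–Nirenberg inequalities for block-radial functions. Große–Schneider [GS] proved Strauss and Caffarelli–Kohn–Nirenberg inequalities with orbit-volume weights on manifolds, under assumptions on coverings of the orbits.

*Fourier restriction.* Weth–Yeşil [WY] formulated weighted extension estimates for closed subgroups of $O(n)$ and proved some for $O(n_1)\times O(n_2)$. Mandel–Oliveira e Silva [MO] found the sharp Stein–Tomas range for these two-block groups and proposed the problem with more blocks. Kinoshita–Lee–Oliveira e Silva–Shiraki [KLOS] have since found the full $L^p\to L^q$ range for two blocks.

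*Dispersion.* Improved and weighted Strichartz estimates are well known for radial functions [Ste, GW, BD]. For uniform kernel bounds in the special setting of root systems, see [La].

*Eigenfunctions.* Ramacher [R2] proved Sogge's bounds [So1] with dimension $\dim M/G$ when all orbits have the same dimension. With singular orbits he obtained pointwise bounds that lose powers of the distance to the singular strata. For rotations of $S^2$, his bound for the sum in (1) below is $\theta^{-2}$ at distance $\theta$ from a pole, while the true rate is $\theta^{-1}$.

### Results

We work in one of two settings:

- $M=\mathbb R^n$, $n\ge2$, and $G\subset O(n)$ is closed;
- $M$ is a closed connected Riemannian $n$-manifold, and a compact Lie group $G$ acts isometrically and non-transitively.

Put $m=\dim M/G$, $N=\dim G$ and $P=\sqrt{-\Delta}$. Fix an Ad-invariant inner product on $\mathfrak g$. Let $\sigma_1(x)\ge\dots\ge\sigma_N(x)\ge0$ be the singular values of the infinitesimal action $\mathfrak g\to T_xM$, $X\mapsto Xx$. They are continuous invariant functions. For a fixed integer $0\le k\le n-m$ set
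$$w=\sigma_1\cdots\sigma_k,\qquad D=n-k.$$

**The main case is $k=n-m$.** Then $D=m$, and $w(x)$ is a constant multiple of $\operatorname{vol}(Gx)$ on the principal stratum, because it is the Jacobian of $G/G_x\to Gx$.

For $2\le q\le\infty$ write $\gamma=\frac12-\frac1q$. Let $Ef(x)=\int_{S^{n-1}}e^{ix\cdot\omega}f(\omega)\,d\omega$. Implicit constants depend on the action and the exponents.

**Theorem 1.** *Let $M=\mathbb R^n$, let $f$ be $G$-invariant, and let $2\le p,q\le\infty$ with $(p,q)\ne(2,\infty)$.*

*(a) If $q\ge\frac{2(D+1)}{D-1}$, then $\|w^\gamma Ef\|_{q}\lesssim\|f\|_{L^2(S^{n-1})}$. When $D=m$, this range is sharp for every $G$.*

*(b) If $\frac2p=D\gamma$, then $\|w^\gamma e^{it\Delta}f\|_{L^p_tL^q_x}\lesssim\|f\|_2$.*

*(c) If $\frac2p\le(D-1)\gamma$ and $\operatorname{supp}\hat f\subset\{1\le|\xi|\le2\}$, then $\|w^\gamma e^{itP}f\|_{L^p_tL^q_x}\lesssim\|f\|_2$.*

**Theorem 2.** *Let $M$ be closed and $\lambda\ge1$. If $u$ is $G$-invariant with $P$-spectrum in $[\lambda,\lambda+1]$, then*
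$$\|w^\gamma u\|_q\lesssim\lambda^{\max\{D\gamma-\frac12,\ \frac{D-1}2\gamma\}}\|u\|_2,\qquad 2\le q\le\infty.$$

These are exactly Sogge's exponents in dimension $D$. The case $q=\infty$ is a Strauss lemma for eigenfunctions. If $e_j$ are orthonormal invariant eigenfunctions with $Pe_j=\lambda_je_j$, then uniformly on the principal stratum
$$\sum_{\lambda\le\lambda_j\le\lambda+1}|e_j(x)|^2\lesssim\frac{\lambda^{m-1}}{\operatorname{vol}(Gx)}.\tag{1}$$
Since $M/G$ has finite volume, the sum has $O(\lambda^{m-1})$ terms. The equivariant Weyl law [R1] gives this count only up to logarithms.

The estimates in Theorems 1 and 2 also hold on each fixed isotypic component; see Section 3.

Without weights, the effective dimension goes up rather than down.

**Theorem 3.** *Let $G\subset O(n)$ be closed, and put $\kappa=\min_{|x|=1}\dim Gx$.*

*(a) Suppose $\kappa\le n-2$. Then $\|Ef\|_q\lesssim\|f\|_2$ holds for all $G$-invariant $f$ if and only if*
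$$q\ge\frac{2(n+\kappa+1)}{n+\kappa-1}.$$

*(b) Suppose $\kappa\ge1$ and $p,q\ge2$. Let $f$ be invariant with $\operatorname{supp}\hat f\subset\{1\le|\xi|\le2\}$. Then*
$$\|e^{it\Delta}f\|_{L^p_tL^q_x}\lesssim\|f\|_2\ \text{ if }\tfrac2p<(n+\kappa)\gamma,\qquad \|e^{itP}f\|_{L^p_tL^q_x}\lesssim\|f\|_2\ \text{ if }\tfrac2p<(n+\kappa-1)\gamma.$$

In the remaining case $\kappa=n-1$ of (a), invariant functions on the sphere are constant, and the range is the classical $q>\frac{2n}{n-1}$. For $O(n_1)\times\dots\times O(n_m)$ we have $\kappa=\min n_j-1$. So (a) recovers the Stein–Tomas theorem of [MO] and settles its version with any number of blocks.

Finally, the Sobolev-type inequalities need no covering assumptions in our two settings.

**Theorem 4.** *For $1\le p<q<\infty$, $s=D(\frac1p-\frac1q)$ and invariant $f$,*
$$\|w^{1/p}f\|_\infty\lesssim\|f\|_{B^{D/p}_{p,1}},\qquad \|w^{1/p-1/q}f\|_q\lesssim\|f\|_{F^s_{p,\infty}}.$$

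Section 7 shows that bounded geometry alone does not suffice for this on a noncompact manifold. To my knowledge, Theorems 1–3 are new for general groups.

### The idea

The natural approach is to average the propagator over $G$ and prove an $m$-dimensional dispersive estimate. That estimate is false in general. Let $S^1$ act on $\mathbb C^2$ with weights $(1,2)$, and take $x=(2,1)$. The phase $\langle x,gx\rangle=4\cos\theta+\cos2\theta$ has a degenerate critical point at $\theta=\pi$. Its oscillatory integral therefore decays like $\tau^{-1/4}$ rather than $\tau^{-1/2}$.

However, an invariant function can be recovered from its average over an arbitrarily small neighbourhood of the identity. We apply the $TT^*$ method to such partial averages, centred at well-chosen orbit representatives, and never project back to invariant functions. For these representatives the phase has an exact quadratic normal form, uniformly up to all singular strata.

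The normal form is proved by iterated blow-up along isotropy strata, a classical device also used in [R1, R2]. Once the kernel bounds are known, we use the methods of Stein–Tomas [St] and Keel–Tao [KT].

## 2. A uniform normal form

Let $G$ act isometrically on a Riemannian manifold, and let $\Phi$ be a real function with $\Phi(gx,gy)=\Phi(x,y)$.

Call a closed set $\Sigma$ **good for $\Phi$** if there is an open neighbourhood $\mathcal N$ of $1\in G$ with the following property. For all $x,y\in\Sigma$ there are $g_*\in G$, numbers $\mu_i\asymp\sigma_i(x)\sigma_i(y)$, and a diffeomorphism $z$ of $\mathcal N$ onto an open subset of $\mathbb R^N$ such that
$$\Phi(x,gy)=\Phi(x,g_*y)-\sum_{i=1}^N\mu_i\,z_i(g)^2,\qquad g\in\mathcal N.\tag{2}$$
We require that the constants in $\asymp$ be independent of $x,y$. We also require that $z$, each of its derivatives, and the reciprocal of its Jacobian be bounded independently of $x,y$.

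**Proposition 5.** *$M$ is a finite union of sets $G\Sigma$ with $\Sigma$ good for $-\frac12d(x,y)^2$.*

We first prove a statement suited to induction.

**Lemma 6.** *Let a compact Lie group $G$ act orthogonally on $V=V^G\oplus W$, where $W=(V^G)^\perp$. Let $\Phi$ be smooth and invariant near $(0,0)\in V\times V$, with*
$$\partial_x\partial_y\Phi(0,0)[\xi,\eta]=\langle\xi,\eta\rangle\qquad(\xi,\eta\in W).$$
*Then there are finitely many compact good sets $\Sigma$ such that the sets $G\Sigma$ cover a neighbourhood of $0$.*

*Proof.* We use lexicographic induction on the dimension and the number of components of $G$. Thus the lemma may be assumed for every proper closed subgroup. If $W=0$, the action is trivial, and (2) holds with $\mu_i=0$ and any fixed chart. Assume $W\neq0$.

*Step 1: blow-up.* For small $a,b\in V^G$, small $r,s\in\mathbb R$ and bounded $\xi,\eta\in W$,
$$\Phi(a+r\xi,b+s\eta)=\big[\Phi(a+r\xi,b)+\Phi(a,b+s\eta)-\Phi(a,b)\big]+rs\,\Theta,\tag{3}$$
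where
$$\Theta(a,r,\xi;b,s,\eta)=\int_0^1\!\!\int_0^1\partial_x\partial_y\Phi(a+tr\xi,\,b+t's\eta)[\xi,\eta]\,dt\,dt'.$$
The function $\Theta$ is smooth and invariant, and $\Theta(0,0,\xi;0,0,\eta)=\langle\xi,\eta\rangle$. Since $a$ and $b$ are fixed by $G$, the bracket in (3) is unchanged when $\eta$ is replaced by $g\eta$.

*Step 2: a slice.* Fix a unit vector $e\in W$. Its stabilizer $K$ is a proper closed subgroup. Put
$$\mathfrak m=\mathfrak k^\perp,\qquad W_1=W\cap(\mathbb Re+\mathfrak ge)^\perp,\qquad V'=V^G\oplus\mathbb R\oplus W_1.$$
The group $K$ acts on $V'$, trivially on the first two summands. The map $\pi(a,r,\xi)=a+r(e+\xi)$ is $K$-equivariant.

For $x=(a,r,\xi)$, $y=(b,s,\eta)$ and $X\in\mathfrak m$, define
$$F(X,x,y)=\Theta\big(a,r,e+\xi;\,b,s,\exp(X)(e+\eta)\big).$$
By (3), for $g'\in K$,
$$\Phi(\pi x,\exp(X)g'\pi y)=c(x,y)+rs\,F(X,x,g'y),\tag{4}$$
with $c$ independent of $X$ and $g'$. Since $W_1$ is orthogonal to $e$ and to $\mathfrak ge$,
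$$F\big(X,(0,0,\xi),(0,0,\eta)\big)=1-\tfrac12|Xe|^2+\langle\xi,\eta\rangle+O\big(|(X,\xi,\eta)|^3\big).\tag{5}$$

The form $|Xe|^2$ is positive definite on $\mathfrak m$. Hence, for small $x,y$, the function $F(\cdot,x,y)$ has a unique critical point $X_*(x,y)$ in a fixed small ball about $0$. The Morse lemma with parameters gives
$$F(X,x,y)=\Phi'(x,y)-|Z(X,x,y)|^2,$$
where $\Phi'$ and $Z$ are smooth and $X\mapsto Z$ is a diffeomorphism of that ball onto its image.

We have $F(\operatorname{Ad}_{g'}X,g'x,g'y)=F(X,x,y)$ for $g'\in K$. By uniqueness of $X_*$, the critical value $\Phi'$ is $K$-invariant. By (5), its mixed Hessian at the origin is the inner product on $W_1$, and $W_1$ contains $(V'^K)^\perp$. So the induction hypothesis applies to $(K,V',\Phi')$.

*Step 3: lifting good sets.* For small $\varepsilon$ we obtain finitely many compact good sets $\Sigma'$ in the half-ball $\{|x|\le\varepsilon,\ r\ge0\}$ such that the sets $K\Sigma'$ cover it. We claim that each $\pi\Sigma'$ is good for $\Phi$.

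Let $x,y\in\Sigma'$, with associated data $\mathcal N',g'_*,\mu_i',z'$. For $g=\exp(X)g'$ with $g'\in\mathcal N'$, formula (4) becomes
$$\Phi(\pi x,g\pi y)=c(x,y)+rs\,\Phi'(x,g'_*y)-rs\,|Z(X,x,g'y)|^2-\sum_i rs\,\mu_i'\,z_i'(g')^2.$$
The first two terms add up to $\Phi(\pi x,g_*\pi y)$, where $g_*=\exp(X_*(x,g'_*y))\,g'_*$.

The pair $(X,g')$ gives coordinates on a fixed neighbourhood of $1\in G$. In these coordinates the map
$$z=\big(Z(X,x,g'y),\,z'(g')\big)$$
is triangular. It is therefore a diffeomorphism with the required uniform bounds, after a fixed shrinking of the neighbourhood.

It remains to identify the coefficients. For $X\in\mathfrak m$ and $Y\in\mathfrak k$,
$$(X+Y)\pi x=r(Xe+X\xi+Y\xi).$$
Here $Y\xi\perp Xe$ and $|X\xi|\lesssim\varepsilon|X|$. Hence $|(X+Y)\pi x|\asymp r(|X|+|Yx|)$. By the min–max principle, the singular values at $\pi x$ are comparable to
$$\underbrace{r,\dots,r}_{\dim\mathfrak m},\ r\sigma_1^K(x),\ r\sigma_2^K(x),\dots,$$
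where $\sigma_i^K$ refers to the action of $K$ on $V'$. These match the coefficients $rs$ and $rs\mu_i'$, which proves the claim.

*Step 4: covering.* The map $(g,r,\xi)\mapsto rg(e+\xi)\in W$ is a submersion at $(1,1,0)$. So the sets $G\pi\Sigma'$ cover all $a+r\theta$ with $a\in V^G$ and $r\ge0$ small and $\theta$ near $e$ in the unit sphere of $W$. This sphere is compact, so finitely many choices of $e$ suffice. ∎

*Proof of Proposition 5.* On $\mathbb R^n$, apply Lemma 6 to $\Phi=\langle x,y\rangle$. Intersect the good sets with a small sphere and take the closed cones over these intersections. The cones are good, because $\Phi$ is bilinear and each $\sigma_i$ is homogeneous of degree one. Finally, $-\frac12|x-gy|^2-\langle x,gy\rangle$ does not depend on $g$.

On a closed manifold, fix $x_0$. Let $K=G_{x_0}$, $\mathfrak m=\mathfrak k^\perp$ and $V'=(\mathfrak gx_0)^\perp\subset T_{x_0}M$. Let $\pi$ be the Riemannian exponential map restricted to $V'$. Then
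$$F(X,x,y):=-\tfrac12d(\pi x,\exp(X)\pi y)^2=-\tfrac12|Xx_0|^2-\tfrac12|x-y|^2+O\big(|(X,x,y)|^3\big).$$
Formula (4) holds with $c=0$ and $r=s=1$. The critical value $\Phi'$ again satisfies the hypothesis of Lemma 6, which is now known for all groups.

Moreover $(X+Y)\pi x=X\pi x+d\pi_x(Yx)$, and this vector has length comparable to $|X|+|Yx|$ for small $x$. So Step 3 applies unchanged. The resulting sets $G\pi\Sigma'$ cover a neighbourhood of $x_0$, and $M$ is compact. ∎

## 3. Partial averaging

It suffices to prove each estimate on one set $\Omega=G\Sigma$ from Proposition 5. By the measurable selection theorem there is a Borel map $x\mapsto\hat x\in\Sigma\cap Gx$ on $\Omega$.

Choose an open neighbourhood $\mathcal N_1$ of $1$ with $\mathcal N_1^{-1}\mathcal N_1\subset\mathcal N$, and $\psi\in C_c^\infty(\mathcal N_1)$ with $\int\psi=1$. Define
$$\mathcal Au(x)=\int_G\psi(g)\,u(g\hat x)\,dg,\qquad x\in\Omega.$$
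If $u$ is invariant, then $\mathcal Au=u$ on $\Omega$. For arbitrary $u$ we have $|\mathcal Au(x)|\lesssim\int_G|u(gx)|\,dg$, so $\mathcal A$ is bounded on $L^2$ of any invariant set. **We shall estimate $\mathcal Au$ for all $u$, invariant or not.**

For a kernel $T(x,y)$ put
$$T^\flat(x,y)=\int_G\Psi(g)\,T(\hat x,g\hat y)\,dg,\qquad \Psi(g)=\int_G\psi(g')\overline{\psi(g'g)}\,dg'.$$
Then $\Psi\in C_c^\infty(\mathcal N)$. If $T(gx,gy)=T(x,y)$, then $T^\flat$ is the kernel of $\mathcal AT\mathcal A^*$.

Suppose $T(x,y)=\alpha(x,y)f(d(x,y))$, where $\alpha$ is smooth, and constant if $M=\mathbb R^n$. Change variables by (2), absorbing a factor $2$ into the $\mu_i$. Then freeze $z_{k+1},\dots,z_N$, which range over a bounded set. This gives
$$|T^\flat(x,y)|\lesssim\sup_{\delta,b}\Big|\int_{\mathbb R^k}f\Big(\big(\delta^2+\textstyle\sum_{i\le k}\mu_iz_i^2\big)^{1/2}\Big)\,b(z)\,dz\Big|.\tag{6}$$
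The supremum is over $\delta\ge d(Gx,Gy)$ and over $b$ in a fixed bounded subset of $C_c^\infty(\mathbb R^k)$. Also
$$(\mu_1\cdots\mu_k)^{-1/2}\asymp\varpi(x,y):=\big(w(x)w(y)\big)^{-1/2}.$$
We ignore the null set where $w=0$.

Let $\mathcal L^q=L^q(\Omega,dx/w)$ and $B=w^{1/2}\mathcal A$. Then $B:L^2(M)\to\mathcal L^2$ is bounded, and
$$\|Bu\|_{\mathcal L^q}=\|w^\gamma\mathcal Au\|_{L^q(\Omega)},\qquad \|BTB^*\|_{\mathcal L^1\to\mathcal L^\infty}\le\sup|T^\flat|/\varpi.\tag{7}$$

*Isotypic components.* If $u$ has a fixed type, the functions $g\mapsto u(gx)$ lie in a fixed finite-dimensional space $\mathcal E\subset C^\infty(G)$. By linear algebra we can choose $\psi\in C_c^\infty(\mathcal N_1)$ with $\int\psi\phi=\phi(1)$ for all $\phi\in\mathcal E$. We can also choose finitely many $g_j$ with $\sup|\phi|\lesssim\sum_j|\phi(g_j)|$ on $\mathcal E$. Then $|u|\lesssim\sum_j|\mathcal A(u\circ g_j)|$ on $\Omega$, so the estimates for $\mathcal A$ cover this case too.

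## 4. Kernel estimates

Say that a function $f$ on $(0,\infty)$ has **type $\beta$** if
$$f(r)=\sum_\pm e^{\pm ir}a_\pm(r),\qquad |(r\partial_r)^ja_\pm(r)|\le C_j(1+r)^\beta\quad\text{for all }j.$$
In this section, the bounds depend linearly on finitely many symbol seminorms.

**Lemma 7.** *Let $f$ have type $\beta$. Let $c\in C^\infty(\mathbb R^l)$ satisfy $|(\zeta\cdot\partial_\zeta)^jc|\le C_j'$ for all $j$. If the integral converges absolutely, then for $\delta\ge0$*
$$\Big|\int_{\mathbb R^l}f\big(\sqrt{\delta^2+|\zeta|^2}\big)\,c(\zeta)\,d\zeta\Big|\lesssim(1+\delta)^{\beta+l/2}.$$

*Proof.* The case $l=0$ is trivial. Otherwise use polar coordinates and a smooth dyadic partition $\rho=|\zeta|\asymp R$. Put $r=\sqrt{\delta^2+\rho^2}$ and $\Lambda=R^2/(\delta+R)$.

On each piece, $\rho\partial_\rho r\asymp\Lambda$ and $|(\rho\partial_\rho)^jr|\lesssim\Lambda$ for $j\ge1$. All $\rho\partial_\rho$-derivatives of $a_\pm(r)c$ are $O((1+\delta+R)^\beta)$. Integration by parts in $\log\rho$ bounds the piece by
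$$C_JR^l(1+\delta+R)^\beta(1+\Lambda)^{-J}$$
for every $J$.

The pieces with $R^2\le1+\delta$ sum to the stated bound. So do those with $\sqrt{1+\delta}<R\le1+\delta$, where $\Lambda\gtrsim R^2/(1+\delta)$. For $R>1+\delta$ we have $\Lambda\gtrsim R$, and the sum is smaller. ∎

The hypothesis on $c$ is invariant under linear changes of variable. So it holds uniformly for the amplitudes in (6) after any rescaling of the $z_i$, however different the sizes of the $\mu_i$.

**Proposition 8.** *Let $h$ be a Schwartz function with $|h^{(j)}(t)|\le C_j(1+|t|)^{\frac{D-1}2-j}$ for all $j$, and let $\lambda>0$. If $M$ is closed, assume also that $\lambda\ge1$ and $\operatorname{supp}h\subset[-\lambda t_0,\lambda t_0]$, where $t_0=t_0(M)\in(0,1]$ is small. Then*
$$T=\int h(t)e^{-it}\cos(tP/\lambda)\,dt\qquad\text{satisfies}\qquad|T^\flat|\lesssim\lambda^D\varpi.$$

*Proof.* We use Hadamard's parametrix ([H, §17.4], [So2]). For $|t|\le t_0$, the kernel of $P^{-1}\sin tP$ equals
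$$\operatorname{sgn}(t)\sum_{j=0}^L\alpha_j(x,y)\,\chi_+^{\,j-(n-1)/2}\big(t^2-d(x,y)^2\big)$$
plus a remainder that has any prescribed finite smoothness when $L$ is large. Here the $\alpha_j$ are smooth, and $\chi_+^a(s)=s_+^a/\Gamma(a+1)$ is continued analytically in $a$. On $\mathbb R^n$ the term $j=0$ is exact for all $t$, with $\alpha_0$ constant.

The operator $\mathcal D=t^{-1}\partial_t$ preserves smooth even functions. Let $H$ be an even Schwartz function, supported in $[-t_0,t_0]$ if $M$ is closed. Then
$$\int H(t)\cos(tP)\,dt=-2\int_0^\infty\mathcal DH(t)\,P^{-1}\sin(tP)\,t\,dt.$$
Substitute $t^2=d^2+s$ and integrate by parts $n-1$ times in $s$. With $s=|\eta|^2$, the resulting measure $s^{j+(n-1)/2}ds$ is a multiple of radial measure on $\mathbb R^{n+1+2j}$. So the kernel is
$$\sum_{j=0}^Lc_j\alpha_j(x,y)\int_{\mathbb R^{n+1+2j}}(\mathcal D^nH)\big(\sqrt{d^2+|\eta|^2}\big)\,d\eta+\int H(t)\mathcal R(t,x,y)\,dt,\tag{8}$$
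with $\mathcal R$ even in $t$ and as smooth as we wish.

To obtain $T$, take $H(t)=\lambda H_0(\lambda t)$, where $H_0$ is the even part of $h(t)e^{-it}$. Then $\mathcal D^nH(t)=\lambda^{2n+1}(\mathcal D^nH_0)(\lambda t)$, and $\mathcal D^nH_0$ has type $\frac{D-1}2-n$.

Apply (6) to the $j$-th term of (8) and substitute
$$\zeta=\lambda(\sqrt{\mu_1}z_1,\dots,\sqrt{\mu_k}z_k,\eta).$$
Lemma 7 with $l=k+n+1+2j$ gives the bound
$$\lambda^{2n+1-l}\,\varpi\,(1+\lambda\delta)^{\frac{D-1}2-n+\frac l2}=\lambda^{D-2j}(1+\lambda\delta)^j\,\varpi.$$
Terms with $j>0$ occur only for closed $M$, and they vanish unless $\delta\le t_0$. So every term is $O(\lambda^D\varpi)$.

The remainder is $\int h(t)e^{-it}\mathcal R(t/\lambda,x,y)\,dt$. On $\operatorname{supp}h$ we have $\lambda^{-1}\le2(1+|t|)^{-1}$, so repeated integration by parts shows that it is $O(1)$. On a closed manifold $w$ is bounded, so $1\lesssim\lambda^D\varpi$. ∎

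**Proposition 9.** *Let $M=\mathbb R^n$ and $\varphi\in C_c^\infty(0,\infty)$. Then*
$$|(e^{\tau\Delta})^\flat|\lesssim|\tau|^{-D/2}\varpi\qquad(\operatorname{Re}\tau\ge0,\ \tau\ne0),\tag{9}$$
*and for real $s$,*
$$|(\varphi(P)e^{is\Delta})^\flat|\lesssim(1+|s|)^{-\frac D2}\varpi,\qquad|(\varphi(P)e^{isP})^\flat|\lesssim(1+|s|)^{-\frac{D-1}2}\varpi.\tag{10}$$

*Proof.* Use (6) with $f(r)=(4\pi\tau)^{-n/2}e^{-r^2/4\tau}$. The Fourier transform of a Gaussian gives
$$\Big|\int e^{-\sum\mu_iz_i^2/4\tau}\,b(z)\,dz\Big|\lesssim|\tau|^{k/2}(\mu_1\cdots\mu_k)^{-1/2}\|\hat b\|_1.$$
This proves (9). By Fourier inversion, $\varphi(P)=\int\phi(t)e^{(1+it)\Delta}dt$ for some Schwartz function $\phi$. So (9) implies the first bound in (10).

For the second, write
$$\varphi(P)e^{isP}=\frac1\pi\int\hat\varphi(t-s)\cos(tP)\,dt.$$
If $|s|\le1$, apply Proposition 8 with $\lambda=1$. Otherwise take $\theta\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. The function $(1-\theta(t/s))\hat\varphi(t-s)$ has Schwartz seminorms $O(|s|^{-J})$ for every $J$, so Proposition 8 handles its contribution. What remains is
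$$\frac1\pi\int\varphi(\lambda)e^{is\lambda}\Big[\int\theta\Big(\frac t{\lambda s}\Big)e^{-it}\cos(tP/\lambda)\,dt\Big]\frac{d\lambda}\lambda.$$
Apply Proposition 8 to $h(t)=|s|^{(D-1)/2}\theta(t/(\lambda s))$. ∎

## 5. The estimates of Theorems 1 and 2

**Strichartz estimates.** The theorem of Keel–Tao [KT] concerns uniformly bounded operators $U(t)$ from a Hilbert space to $L^2$ of a measure space. It says that the bound $\|U(t)U(s)^*\|_{1\to\infty}\lesssim|t-s|^{-a}$ implies
$$\|U(t)f\|_{L^p_tL^q}\lesssim\|f\|\qquad\text{for }p,q\ge2,\quad \tfrac1p=a\gamma,\quad (p,q)\ne(2,\infty).$$
If the decay is $(1+|t-s|)^{-a}$, then $\frac1p\le a\gamma$ suffices.

Apply this to $U(t)=Be^{it\Delta}$ and to $U(t)=B\varphi(P)e^{itP}$, where $\varphi$ is real and equals $1$ on $[1,2]$. By (7), (9) and (10), we obtain Theorem 1(b) and (c).

**Spectral windows.** Let $R\ge1$, with $R\le\lambda t_0$ if $M$ is closed. We claim that every $u\in L^2(M)$ with spectrum in $\{|P-\lambda|\le\lambda/R\}$ satisfies
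$$\|w^\gamma\mathcal Au\|_q\lesssim\lambda^{D\gamma}R^{-1/2}\|u\|_2,\qquad\tfrac1{D+1}\le\gamma\le\tfrac12.\tag{11}$$

Choose an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. For $z\in\mathbb C$ put
$$h_z(t)=\hat\chi(t/R)(1+it)^z,\qquad T_z=\int h_z(t)e^{-it}\cos(tP/\lambda)\,dt.$$
This is an entire family of bounded operators, with at most exponential growth in vertical strips.

For $0\le\operatorname{Re}z\le\frac{D-1}2$, Proposition 8 and (7) give
$$\|BT_zB^*\|_{\mathcal L^1\to\mathcal L^\infty}\lesssim e^{C|\operatorname{Im}z|}\lambda^D.$$
For $\operatorname{Re}z=-1$ we use
$$(1+it)^z=\frac1{\Gamma(-z)}\int_0^\infty s^{-z-1}e^{-s}e^{-ist}\,ds.$$
It shows that $\hat h_z$ is the convolution of $R\chi(R\,\cdot)$ with a function bounded by $Ce^{C|\operatorname{Im}z|}$. By the spectral theorem,
$$\|BT_zB^*\|_{\mathcal L^2\to\mathcal L^2}\lesssim e^{C|\operatorname{Im}z|}.$$

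Stein's interpolation theorem now gives $\|BT_0B^*\|_{\mathcal L^{q'}\to\mathcal L^q}\lesssim\lambda^{2D\gamma}$ for $\gamma=\frac1{D+1}$. We already have this bound for $\gamma=\frac12$, so it holds in between. Finally,
$$T_0=\pi R\big[\chi(R(P/\lambda-1))+\chi(R(P/\lambda+1))\big]$$
is nonnegative, and it is at least $R$ on the window. Thus $\|BT_0^{1/2}\|_{L^2\to\mathcal L^q}\lesssim\lambda^{D\gamma}$, and (11) follows.

**Proof of Theorem 2.** Bounded $\lambda$ involve only a fixed finite-dimensional space. For large $\lambda$, take $R=\lambda t_0$ in (11). This proves the theorem for $\gamma\ge\frac1{D+1}$. For smaller $\gamma$, apply Hölder's inequality in the spaces $\mathcal L^q$, using the trivial case $q=2$. ∎

**Proof of the estimate in Theorem 1(a).** For any $f\in L^2(S^{n-1})$ put
$$u_R(x)=R\int_1^{1+1/R}Ef(\tau x)\,d\tau.$$
Its spectrum lies in $[1,1+1/R]$, and $\|u_R\|_2\lesssim R^{1/2}\|f\|_2$ by Plancherel. Also $u_R\to Ef$ locally uniformly as $R\to\infty$. By (11) with $\lambda=1$ and Fatou's lemma,
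$$\|w^\gamma\mathcal AEf\|_q\lesssim\|f\|_2,\qquad\gamma\ge\tfrac1{D+1}.\tag{12}$$
For invariant $f$ this is the required estimate. ∎

## 6. Theorem 3 and sharpness

For the two upper bounds take $k=\kappa$. Since $\sigma_1,\dots,\sigma_\kappa$ do not vanish on the sphere, $w\asymp|x|^\kappa$. Let $1_R$ be the indicator of $\{R\le|x|<2R\}$, for $R=1,2,4,\dots$.

**The restriction estimate.** Since $\|Ef\|_\infty\lesssim\|f\|_2$, it suffices to treat the region $|x|\ge1$ and the endpoint
$$\gamma=\frac1{n+\kappa+1},\qquad\frac1q=\frac{(n+\kappa-1)\gamma}2.$$
Put $S_R=1_R\mathcal AE$. The standard trace inequality $\|Ef\|_{L^2(|x|<2R)}\lesssim R^{1/2}\|f\|_2$ [H, §7.1] and (12) give
$$\|S_R\|_{2\to2}\lesssim R^{1/2},\qquad\|S_R\|_{2\to\frac{2(D+1)}{D-1}}\lesssim R^{-\kappa/(D+1)}.$$
Interpolate with weights $2\kappa\gamma$ and $(D+1)\gamma$, whose sum is $1$. The result is $\|S_R\|_{2\to q}\lesssim1$.

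To sum over $R$ we need almost orthogonality. The kernel of $EE^*$ is a function of $|x-y|$ of type $-\frac{n-1}2$, by Bessel asymptotics. If $R'\le R/4$, then $d(Gx,Gy)\gtrsim R$ for $x,y$ in the two annuli. Hence (6) and Lemma 7 with $l=\kappa$ give
$$\|S_RS_{R'}^*\|_{1\to\infty}\lesssim(RR')^{-\kappa/2}R^{-(n-1-\kappa)/2}=R^{-(n-1)/2}R'^{-\kappa/2}.$$
Interpolating with $\|S_RS_{R'}^*\|_{2\to2}\lesssim(RR')^{1/2}$, we get
$$\|S_RS_{R'}^*\|_{q'\to q}\lesssim R^{\frac1q-(n-1)\gamma}R'^{\frac1q-\kappa\gamma}=(R'/R)^{(n-1-\kappa)\gamma/2}.$$
The last exponent is positive because $\kappa\le n-2$. For comparable $R,R'$, the uniform bound on $S_R$ suffices. By Schur's test and $q'\le2$,
$$\Big\|\sum_RS_R^*F\Big\|_2^2\lesssim\sum_R\|1_RF\|_{q'}^2\le\|F\|_{q'}^2.$$
By duality this proves sufficiency in Theorem 3(a).

**Proof of Theorem 3(b).** Let $U_R(t)$ be $1_R\mathcal A\varphi(P)e^{it\Delta}$ or $1_R\mathcal A\varphi(P)e^{itP}$. Put $\iota=0$ in the first case and $\iota=1$ in the second. The hypothesis forces $\gamma>0$. Interpolating (10) with the $L^2$ bound gives
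$$\|U_R(t)U_R(s)^*\|_{q'\to q}\lesssim R^{-2\kappa\gamma}(1+|t-s|)^{-(n-\kappa-\iota)\gamma}.$$
For $|t-s|\ge CR$ this norm is $O(|t-s|^{-J})$ for every $J$, by non-stationary phase in the Euclidean kernel. Young's inequality in time yields
$$\|U_R\|_{L^2\to L^p_tL^q_x}^2\lesssim\big(R^{-2\kappa\gamma}+R^{\frac2p-(n+\kappa-\iota)\gamma}\big)\log(2R).$$
Both exponents are negative, so the norms are summable over dyadic $R$. On the unit ball the kernel is $O((1+|t-s|)^{-J})$, and the same argument applies. ∎

**Sharpness.** We use a Knapp example along an orbit. Let $k$ be arbitrary again. Suppose that $\|w^\gamma Ef\|_q\lesssim\|f\|_2$ for all invariant $f$, with $\gamma>0$.

For an invariant Schwartz function $u$, Fourier inversion in polar coordinates and the homogeneity of $w$ give
$$\|w^\gamma u\|_q\lesssim\int_0^\infty\tau^{D\gamma-\frac12}\,\tau^{\frac{n-1}2}\|\hat u(\tau\,\cdot)\|_{L^2(S^{n-1})}\,d\tau.$$
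By Cauchy–Schwarz, for $R\ge1$,
$$\|w^\gamma u\|_q\lesssim R^{-1/2}\big\|(1+R|\Delta+1|)^nu\big\|_2.\tag{13}$$

Let $e$ be a unit vector with $\ell=\dim Ge\ge k$. Take $0\ne\phi\in C_c^\infty(1,2)$ and $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. For large $R$ put
$$u(x)=e^{i|x|}\,\phi(|x|/R)\,\chi\big(R\operatorname{dist}(x/|x|,Ge)^2\big).$$
This function is smooth and invariant. Its support has measure $V\asymp R^{(n+1+\ell)/2}$, and $w\asymp R^k$ there.

Each radial derivative of the amplitude gains $R^{-1}$, and each derivative on the unit sphere costs $R^{1/2}$. Writing $\Delta$ in polar coordinates, we find $|(\Delta+1)^ju|\lesssim R^{-j}$. So (13) gives $R^{k\gamma}V^{1/q}\lesssim R^{-1/2}V^{1/2}$, which forces
$$(n+1+\ell-2k)\,\gamma\ge1.$$

The choice $k=\ell=n-m$ proves sharpness in Theorem 1(a). The choice $k=0$, $\ell=\kappa$ proves necessity in Theorem 3(a). An estimate with $q\le2$ is also impossible, since interpolation with $q=\infty$ would give every $q>2$. ∎

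## 7. Proof of Theorem 4

We first show that
$$\big|\{g\in G:\ d(gx,y)<r\}\big|\lesssim r^k/w(x).\tag{14}$$
We may assume $x\in\Sigma$. Apply (2) to the pair $(x,x)$. If $g\in\mathcal N$ moves $x$ by less than $2r$, then $|z_i(g)|\lesssim r/\sigma_i(x)$ for $i\le k$. Such $g$ therefore form a set of measure $O(r^k/w(x))$.

Now cover $G$ by finitely many left translates of $\mathcal N_1$. If $g,g'$ lie in one translate and in the set in (14), then $g^{-1}g'\in\mathcal N$ moves $x$ by less than $2r$. This proves (14).

Let $f=\sum_{j\ge0}f_j$ be the Littlewood–Paley decomposition with respect to $P$. Each $f_j$ is invariant and is reproduced by a kernel bounded by a multiple of $K_j(x,y)=2^{jn}(1+2^jd(x,y))^{-n-1}$. By Hölder's inequality, invariance and (14),
$$|f_j(x)|^p\lesssim\int_M\int_GK_j(gx,y)\,dg\,|f_j(y)|^p\,dy\lesssim\frac{2^{jD}}{w(x)}\|f_j\|_p^p.$$
Taking $p$-th roots and summing over $j$ gives the first inequality.

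For the second we use Jawerth's argument [J]. Put $F=\sup_j2^{js}|f_j|$ and normalize $\|f\|_{F^s_{p,\infty}}=\|F\|_p=1$. Then
$$|f|\lesssim\sum_j\min\big\{2^{-js}F,\ 2^{jD/q}w^{-1/p}\big\}\lesssim F^{p/q}\,w^{-(1/p-1/q)}.$$
Multiply by $w^{1/p-1/q}$ and take the $L^q$ norm. ∎

**Bounded geometry does not suffice.** Give $(\mathbb R^2/\mathbb Z^2)\times\mathbb R$ the metric $e^{2t}da^2+e^{-2t}db^2+dt^2$, where $a,b$ are eigencoordinates of the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This manifold covers the mapping torus of the matrix, so it has bounded geometry.

A circle subgroup of the torus acts freely and isometrically, with orbits of length $\asymp e^{|t|}$. The translates of a bump function of $t$ under the deck group are invariant. They all have the same supremum and the same Sobolev and Besov norms. So no Strauss inequality with a positive power of $\operatorname{vol}(Gx)$ can hold, and some hypothesis at infinity, as in [GS], is needed.
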